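\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of an explicit Chebotarev theorem]
{A short proof of an explicit Chebotarev density theorem under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit Chebotarev density theorem that Greni\'e and Molteni obtained under the
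generalized Riemann hypothesis, with the same constants and in the same range. The proof needs no formula counting
zeros, no table of number fields and no computer verification.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
We begin with the notation. The degree of a number field $\F$ is written $n_\F$, and the absolute value of its
discriminant $\Delta_\F$. Fix a Galois extension $\LL/\K$ of number fields with group $G$, and a conjugacy class
$C\subseteq G$ with indicator function $\varepsilon_C$. Given a nonzero prime ideal $\p$ of $\K$, of absolute norm
$\Norm\p$, choose a prime of $\LL$ above it, with inertia group $I$ and a Frobenius element $\tau$, and put
\[
\theta(C;\p^k):=\frac1{|I|}\sum_{a\in I}\varepsilon_C(\tau^k a)\in[0,1]\qquad(k\geq1).
\]
This does not depend on the choices. The two Chebyshev functions of $C$ are
\[
\psi(C;x):=\sum_{\Norm\p^k\leq x}\theta(C;\p^k)\log\Norm\p,
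\qquad
\psi_C(x):=\sum_{\substack{\Norm\p^k\leq x\\ \p\text{ unramified}}}\theta(C;\p^k)\log\Norm\p .
\]
By Chebotarev's theorem both are asymptotic to $\frac{|C|}{|G|}x$.

Under the generalized Riemann hypothesis (GRH), Lagarias and Odlyzko~\cite{LO} bounded the error term uniformly in
the extension, up to an absolute constant. Oesterl\'e~\cite{Oe} announced a bound with numerical constants, and
Winckler~\cite{Wi} proved one with larger constants. Greni\'e and Molteni then divided Oesterl\'e's two leading
coefficients by $2$ and by $4$, reaching the constant $\frac1{8\pi}$ of Schoenfeld's bound for $\Q$~\cite{Sc}.
Their result, \cite[Theorem~1.1]{GM}, is the one we prove here.

\begin{theorem}\label{th:main}
Suppose that all non-trivial zeros of $\zeta_\LL$ have real part $\frac12$. If $x\geq1$, then both
$\big|\frac{|G|}{|C|}\psi(C;x)-x\big|$ and $\big|\frac{|G|}{|C|}\psi_C(x)-x\big|$ are at most
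\[
B(x):=\sqrt x\Big[\Big(\frac{\log x}{2\pi}+2\Big)\log\Delta_\LL+\Big(\frac{\log^2x}{8\pi}+2\Big)n_\LL\Big].
\]
\end{theorem}

The proof in~\cite{GM}, the only one known to us, treats the high zeros with a refinement of Trudgian's
zero-counting formula~\cite{Tr}, and the low ones with a majorant whose $49$ coefficients are certified by Sturm's
algorithm. It also relies on tables of discriminants and of number fields, on Schoenfeld's theorem when $\LL=\Q$,
and on a machine check of the quadratic fields with $\Delta_\LL<300$. None of these is used below. Our inputs are
the classical facts listed in Section~\ref{sec:2}, and the numerical work consists of a few values of elementary
functions.

Two changes make this possible. First, we smooth the sum over prime powers at both ends, with a trapezoidal weight
that vanishes at norm $1$. The explicit formula then has no constant term, and the trivial zeros can be estimated in
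absolute value. Second, we start from the identity
\[
\frac1r=\frac2\pi\int_0^\infty\frac{\dd t}{t^2+r^2}
\]
and replace each end of the integral by a point mass. This majorizes the contribution of a zero $\frac12+i\gamma$ by
a \emph{positive} combination of the kernels $t/(t^2+\gamma^2)$. The sum of such a kernel over all zeros is the
logarithmic derivative of the completed zeta function at $\frac12+t$, which is at most about
$\frac12\log\Delta_\LL+\frac12n_\LL\log\frac t{2\pi}$. Integrating against $\frac2\pi\frac{\dd t}t$ up to $\sqrt x$
gives the two leading terms of $B(x)$.

Several ingredients are borrowed. The passage to a cyclic extension is due to Deuring~\cite{De} and
MacCluer~\cite{Ma}, and we use it as in~\cite{LO}. Recovering a monotone function from its averages is
classical~\cite{In}, and so is bounding the ramified primes through the different~\cite{Se}. The use of the
logarithmic derivative at real points to control zeros goes back at least to Stark~\cite{St}. Voros~\cite{Vo}
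expresses sums of powers of zeros by integrals of it along the real axis. Closest to our argument are the majorants
of Greni\'e and Molteni (\cite[Lemma~3.1]{GM0}, \cite[Lemma~3.9]{GM}), which are finite combinations of the same
kernels, with coefficients of both signs found by computer. From~\cite{GM} we also take the idea of attaching
unimodular weights to the zeros of $\zeta_\LL$, and the use of trivial bounds for small~$x$.

\section{Facts}\label{sec:2}
From now on $n:=n_\LL=r_1+2r_2$, where $(r_1,r_2)$ is the signature of $\LL$, and $\LC:=\log\Delta_\LL$. We set
\[
\Psi(x):=\frac{|G|}{|C|}\psi(C;x)=\sum_{m\leq x}a_m,\qquad \Psi_0(x):=\frac{|G|}{|C|}\psi_C(x),
\]
so that $a_1=0$, $a_m\geq0$ and $0\leq\Psi_0\leq\Psi$. Zeros are always counted with multiplicity. The results
quoted in this section can be found in~\cite[Chapters III and VII]{Ne} and~\cite[\S\S4--5]{LO}, unless another
source is given.

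Pick $g\in C$, let $H$ be the group it generates, and let $\chi$ run over the irreducible characters of $H$. The
function $\sum_\chi\bar\chi(g)\chi$ is $|H|$ times the indicator of $\{g\}$, hence
$\sum_\chi\bar\chi(g)\Ind_H^G\chi=\frac{|G|}{|C|}\varepsilon_C$. Artin $L$-functions are invariant under induction.
Writing $L(s,\chi):=L(s,\chi,\LL/\LL^H)$, we therefore have
\begin{equation}\label{eq:D}
D(s):=\sum_m\frac{a_m}{m^s}=-\sum_\chi\bar\chi(g)\frac{L'}{L}(s,\chi)\qquad(\Ree s>1),
\end{equation}
which is~\cite[Lemma~4.1]{LO}. The $L(s,\chi)$ are Hecke $L$-functions, and their product is $\zeta_\LL(s)$. They
are entire of order $1$, except that the one with trivial $\chi$ must first be multiplied by $s-1$.

Let $\Gamma_{\mathbb R}(s):=\pi^{-s/2}\Gamma(s/2)$ and
$\Gamma_{\mathbb C}(s):=2(2\pi)^{-s}\Gamma(s)=\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)$. The function
\[
\xi(s):=s(s-1)\Delta_\LL^{s/2}\,\Gamma_{\mathbb R}(s)^{r_1}\Gamma_{\mathbb C}(s)^{r_2}\zeta_\LL(s)
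\]
is entire of order $1$ and satisfies $\xi(s)=\xi(1-s)$. Its zeros are the non-trivial zeros $\rho$ of $\zeta_\LL$.
The trivial zeros of $\zeta_\LL$ have order $r_1+r_2-1$ at $0$, order $r_1+r_2$ at $-2,-4,\dots$, and order $r_2$ at
$-1,-3,\dots$.

By GRH we mean the hypothesis of Theorem~\ref{th:main}. Under it we write $\rho=\frac12+i\gamma$, and the Hadamard
product of the even function $\xi(\frac12+t)$ gives
\begin{equation}\label{eq:S}
S(t):=\sum_\rho\frac t{t^2+\gamma^2}=\frac{\xi'}{\xi}\Big(\frac12+t\Big)\qquad(t>0).
\end{equation}
For $\LL=\Q$ the value at $t=\frac12$ is classical~\cite[Chapter~12]{Da}: with $\gamma_0$ denoting Euler's
constant,
\begin{equation}\label{eq:Q}
\sum_\rho\frac1{|\rho|^2}=2S(\tfrac12)=2+\gamma_0-\log4\pi<0.05 .
\end{equation}

Finally we need three algebraic facts. Minkowski's bound gives $\Delta_\LL\geq(\pi/4)^n(n^n/n!)^2$. The relative
discriminant $\Delta_{\LL/\K}$, which is the norm of the different, satisfies
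$\Delta_\LL=\Delta_\K^{|G|}\Norm\Delta_{\LL/\K}$. If $\p$ has ramification index $e_\p$, the exponent $d_\p$ of the
different at a prime above $\p$ is at least $e_\p-1$, and is at least $e_\p$ when the residue characteristic
divides $e_\p$.

\section{Preliminary inequalities}\label{sec:3}
\subsection{Reduction to the zeros of $\zeta_\LL$}
\begin{lemma}\label{lem:explicit}
Let $\phi$ be a continuous function on $\mathbb R$ with compact support contained in $[0,\infty)$. Suppose that the
entire function $\Phi(s):=\int\phi(v)e^{sv}\dd v$ is $O(|s|^{-2})$ in the half-plane $\Ree s\leq2$. Then
\[
\Big|\sum_m a_m\phi(\log m)-\Phi(1)\Big|\leq\sum_\omega|\Phi(\omega)|,
\]
where $\omega$ runs over all zeros of $\zeta_\LL$, trivial or not.
\end{lemma}
\begin{proof}
The multiset of the $\omega$ is the disjoint union of the multisets of zeros of the $L(s,\chi)$. Give the weight
$\epsilon(\omega):=\bar\chi(g)$ to those coming from $L(s,\chi)$. Hadamard's factorization turns~\eqref{eq:D} into
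\begin{equation}\label{eq:partial}
D(s)=c+\frac1{s-1}-\sum_\omega\epsilon(\omega)\Big(\frac1{s-\omega}-\frac1{2-\omega}\Big)
\end{equation}
for some constant $c$. By Fourier inversion,
\[
\sum_m a_m\phi(\log m)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}D(s)\Phi(s)\dd s .
\]
We may insert~\eqref{eq:partial} and integrate term by term. Indeed, on the line $\Ree s=2$ the term indexed by
$\omega$, multiplied by $\Phi(s)$, is $O(|2-\omega|^{-1}|s|^{-1}|s-\omega|^{-1})$. The integral of this bound is
$O(|2-\omega|^{-2}\log(2+|\omega|))$, which is summable over the zeros of a function of order~$1$. Closing the
contour to the left, we see that constants contribute $0$ and that $1/(s-z)$ contributes $\Phi(z)$ when
$\Ree z<2$. The result is $\Phi(1)-\sum_\omega\epsilon(\omega)\Phi(\omega)$, and $|\epsilon(\omega)|=1$.
\end{proof}

\subsection{The ramification term}
\begin{lemma}\label{lem:ram}
For $x\geq1$ we have $\Psi(x)-\Psi_0(x)\leq\LC\log x/\log3$.
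\end{lemma}
\begin{proof}
Let $\p$ be ramified. Since $\theta(C;\p^k)\leq|C|/e_\p$, the powers of $\p$ contribute at most
$\frac{|G|}{e_\p}\log x$ to $\Psi(x)$. On the other hand, $\p$ contributes $\frac{|G|}{e_\p}\log\Norm\p^{d_\p}$ to
$\log\Norm\Delta_{\LL/\K}$, which is at most $\LC$. It remains to see that $\Norm\p^{d_\p}\geq3$. This could fail
only if $\Norm\p=2$ and $d_\p=1$. But $d_\p=1$ forces $e_\p=2$, and then $\Norm\p=2$ gives $d_\p\geq2$.
\end{proof}

\subsection{A sum over the non-trivial zeros}
We now estimate
\[
Z(T):=\sum_\rho\min\Big(\frac1{|\rho|},\frac T{|\rho|^2}\Big)
\]
by means of an upper bound for $S(t)$ and a pointwise majorant for the summand.

\begin{lemma}\label{lem:S}
Under GRH, for $t>\frac12$,
\[
S(t)\leq\frac\LC2+\frac n2\log\frac t{2\pi}+\frac n{48t^2}+\frac{2t}{t^2-1/4}.
\]
\end{lemma}
\begin{proof}
Let $\sigma:=\frac12+t>1$. Then $\frac{\zeta_\LL'}{\zeta_\LL}(\sigma)<0$. As $\Gamma_{\mathbb R}$ is
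logarithmically convex, we also have
$\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(\sigma)\leq\frac12\frac{\Gamma_{\mathbb C}'}{\Gamma_{\mathbb C}}(\sigma)$.
Thus~\eqref{eq:S} gives
\[
S(t)\leq\frac\LC2+\frac n2\Big(\frac{\Gamma'}{\Gamma}(\sigma)-\log2\pi\Big)+\frac1\sigma+\frac1{\sigma-1}.
\]
To conclude, Gauss's integral for $\Gamma'/\Gamma$ and the inequality $z/\sinh z\geq1-z^2/6$ show that
\[
\frac{\Gamma'}{\Gamma}(\sigma)-\log t
=\int_0^\infty\Big(\frac1v-\frac1{2\sinh(v/2)}\Big)e^{-tv}\dd v
\leq\int_0^\infty\frac v{24}e^{-tv}\dd v=\frac1{24t^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $T\geq2$, $\gamma\in\mathbb R$ and $r:=|\frac12+i\gamma|$. Then
\[
\min\Big(\frac1r,\frac T{r^2}\Big)
\leq\frac{1.7}{1+\gamma^2}+\frac2\pi\int_2^T\frac{\dd t}{t^2+\gamma^2}+\frac T{T^2+\gamma^2}.
\]
\end{lemma}
\begin{proof}
For $z>0$ we have
\[
\min(1,z)\leq\frac2\pi\arctan z+\frac z{1+z^2}.
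\]
Indeed, if $z\leq1$, each term on the right is at least $z/2$. If $z=\cot\alpha$ with $0<\alpha\leq\frac\pi4$, the
right side equals $1-\frac{2\alpha}\pi+\frac12\sin2\alpha$, which is at least $1$ by concavity of the sine. Taking
$z=T/r$ and dividing by $r$, we get
\[
\min\Big(\frac1r,\frac T{r^2}\Big)\leq\frac2\pi\int_0^T\frac{\dd t}{t^2+r^2}+\frac T{T^2+r^2}.
\]
In the last term, and in the integral over $[2,T]$, we use $r^2\geq\gamma^2$. For the rest of the integral put
$w:=1/(1+\gamma^2)$, so that
\[
(1+\gamma^2)\int_0^2\frac{\dd t}{t^2+r^2}=\int_0^2\frac{\dd t}{1+(t^2-\frac34)w}.
\]
The right side is convex in $w\in[0,1]$, with values $2$ and $2\arctan4$ at the endpoints. The second value is the
larger, and $\frac4\pi\arctan4=1.688\ldots<1.7$.
\end{proof}

\begin{lemma}\label{lem:Z}
Under GRH, for $T\geq4$,
\[
Z(T)\leq\Big(\frac{\log T}\pi+1.13\Big)\LC+\frac{\log^2T}{2\pi}\,n+\frac{3n-1}5.
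\]
\end{lemma}
\begin{proof}
Consider the positive linear functional $J[f]:=\frac2\pi\int_2^Tf(t)\frac{\dd t}t+f(T)$. Summing
Lemma~\ref{lem:kernel} over the zeros gives
\begin{equation}\label{eq:ZJ}
Z(T)\leq1.7\,S(1)+J[S].
\end{equation}
For $t\geq2$, Lemma~\ref{lem:S} implies
$S(t)\leq\frac\LC2+\frac n2\log\frac t{2\pi}+\big(\frac n{96}+\frac{32}{15}\big)\frac1t$. Moreover
\begin{align*}
J[1]&=\frac2\pi\log\frac T2+1\leq\frac2\pi\log T+0.56,\\
J\Big[\log\frac t{2\pi}\Big]&=\frac1\pi\Big(\log^2\frac T{2\pi}-\log^2\pi\Big)+\log\frac T{2\pi}
\leq\frac1\pi\log^2T-1.41,\\
J\Big[\frac1t\Big]&=\frac1\pi+\Big(1-\frac2\pi\Big)\frac1T\leq0.41.
\end{align*}
For the middle line, note that $J[\log\frac t{2\pi}]-\frac1\pi\log^2T$ is affine in $\log T$, with slope
$1-\frac2\pi\log2\pi<0$, and equals $-1.415\ldots$ at $T=4$. Hence
\begin{equation}\label{eq:JS}
J[S]\leq\Big(\frac{\log T}\pi+0.28\Big)\LC+\frac{\log^2T}{2\pi}\,n-0.7n+0.88 .
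\end{equation}
By~\eqref{eq:ZJ} and~\eqref{eq:JS} it is enough to show that
\[
1.7\,S(1)-0.85\LC-0.7n+0.88\leq\frac{3n-1}5 .
\]
If $n\geq2$, we use the bound $S(1)\leq\frac\LC2-0.89n+\frac83$ from Lemma~\ref{lem:S}. The left side is then at
most $5.414-2.213n<1$, while the right side is at least $1$. If $n=1$, then $S(1)<0.05$ by~\eqref{eq:Q}, so the left
side is less than $0.27$, while the right side is $0.4$.
\end{proof}

\subsection{Two elementary bounds}
Let $\psi_\Q$ be the usual Chebyshev function.
\begin{lemma}\label{lem:small}
We have $\LC\geq n-1$, and $x-4\leq\psi_\Q(x)\leq x$ for $1\leq x\leq16$.
\end{lemma}
\begin{proof}
Since $n^n/n!\geq2^{n-1}$, Minkowski's bound gives $\Delta_\LL\geq\pi^n/4$. For $n\geq3$ this exceeds $e^{n-1}$.
For $n=2$ it shows that the integer $\Delta_\LL$ is at least $3$, and for $n=1$ there is nothing to prove. The
second claim is read off from the values of $\psi_\Q(q)=\log\operatorname{lcm}(1,\dots,q)$ at $1$ and at the prime
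powers, truncated here to one decimal:
\[
\begin{array}{c|ccccccccccc}
q&1&2&3&4&5&7&8&9&11&13&16\\\hline
\psi_\Q(q)&0&0.6&1.7&2.4&4.0&6.0&6.7&7.8&10.2&12.7&13.4
\end{array}\qedhere
\]
\end{proof}

\section{A parametric result}\label{sec:4}
\begin{theorem}\label{th:param}
Assume GRH. Let $y>1$, $T\geq4$ and $h:=2/T$, and define
\begin{gather*}
M:=(y-1)\frac{e^h-1}h,\qquad \mu:=\frac{(\sqrt y+1)(1+e^{1/T})}2,\\
R:=\mu Z(T)+(n-1)\log y+\frac{\pi^2}{48}\,nT .
\end{gather*}
Then $\Psi(y)\leq M+R$ and $\Psi(ye^h)\geq M-R$.
\end{theorem}
\begin{proof}
Let $\phi$ be the convolution of the indicator of $[0,\log y]$ with $1/h$ times the indicator of $[0,h]$. It is
continuous, takes values in $[0,1]$, vanishes outside $(0,\log y+h)$, and equals $1$ when $h\leq v\leq\log y$.
Since $h\leq\frac12<\log2$, $a_1=0$ and $a_m\geq0$, we have
\[
\Psi(y)\leq\sum_m a_m\phi(\log m)\leq\Psi(ye^h).
\]
The transform of $\phi$ is
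\[
\Phi(s)=\frac{y^s-1}s\cdot\frac{e^{hs}-1}{hs},
\]
so Lemma~\ref{lem:explicit} applies, with $\Phi(1)=M$. We are left to prove that $\sum_\omega|\Phi(\omega)|\leq R$.

At a non-trivial zero we have $|y^\rho-1|\leq\sqrt y+1$ and $|e^{h\rho}-1|\leq1+e^{h/2}$. By convexity of the
exponential we also have
\[
\Big|\frac{e^{h\rho}-1}{h\rho}\Big|\leq\frac1h\int_0^he^{v/2}\dd v\leq\frac{1+e^{h/2}}2 .
\]
Thus $|\Phi(\rho)|\leq\mu\min(1/|\rho|,T/|\rho|^2)$, and the non-trivial zeros contribute at most $\mu Z(T)$.

On the real axis $\Phi$ is positive and increasing, because $\phi\geq0$ is supported in $[0,\infty)$. The trivial
zeros therefore contribute
\[
(r_1+r_2)\sum_{j\geq0}\Phi(-2j)+r_2\sum_{j\geq0}\Phi(-2j-1)-\Phi(0)
\leq(n-1)\Phi(0)+n\sum_{j\geq1}\Phi(-2j).
\]
Here $\Phi(0)=\log y$ and $\Phi(-2j)\leq1/(4hj^2)=T/(8j^2)$, which gives the other two terms of $R$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:5}
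Because $\Psi_0\leq\Psi$, the theorem follows from the two inequalities
\begin{align}
\Psi(x)-x&\leq B(x),\label{eq:upper}\\
x-\Psi_0(x)&\leq B(x).\label{eq:lower}
\end{align}
Throughout this section $T:=\sqrt x$ and $h:=2/T$, so that
\[
B(x)=T\Big[\Big(\frac{\log T}\pi+2\Big)\LC+\Big(\frac{\log^2T}{2\pi}+2\Big)n\Big]\geq2(\LC+n)T .
\]
When $T\geq4$, a comparison of power series in $1/T$, using $2^k\leq(k+1)!$, shows that
\begin{equation}\label{eq:exp}
e^{1/T}\leq\frac T{T-1}\leq\frac43,\qquad\frac{e^h-1}h\leq\frac T{T-1}\leq\frac43 .
\end{equation}
The next lemma serves for both~\eqref{eq:upper} and~\eqref{eq:lower}.

\begin{lemma}\label{lem:R}
Let $T=\sqrt x\geq4$ and $1<y\leq x$, and let $\mu$ and $R$ be as in Theorem~\ref{th:param}. If $\mu\leq T+\lambda$
with $0\leq\lambda\leq2$, then
\[
B(x)-R\geq T\big[(0.87-0.393\lambda)\LC+1.394-0.187\lambda\big].
\]
\end{lemma}
\begin{proof}
For $T\geq4$ we have $\frac{\log T}T\leq\frac{\log4}4<0.347$ and $\frac{\log^2T}T\leq\frac4{e^2}$. Hence
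Lemma~\ref{lem:Z} gives
\[
\frac{Z(T)}T\leq\Big(\frac{\log4}{4\pi}+\frac{1.13}4\Big)\LC+\frac{2n}{\pi e^2}+\frac{3n-1}{20}
\leq0.393\LC+0.237n-0.05 .
\]
Since $\log y\leq2\log T$ and $\pi^2/48<0.206$, it follows that
\[
\frac RT\leq Z(T)+\lambda(0.393\LC+0.237n-0.05)+0.694(n-1)+0.206n .
\]
We apply Lemma~\ref{lem:Z} to the first term and subtract from $B(x)/T$. The terms in $\log T$ cancel, leaving
\[
\frac{B(x)-R}T\geq(0.87-0.393\lambda)\LC+(0.5-0.237\lambda)n+0.894+0.05\lambda .
\]
The coefficient of $n$ is positive, so we may replace $n$ by $1$.
\end{proof}

\subsection{Upper bound}
We prove~\eqref{eq:upper}.

\step{1}{small $x$}
If $\p$ has residue degree $f_\p$ over the rational prime $p$, its powers of norm at most $x$ have total weight
\[
\Big\lfloor\frac{\log x}{\log\Norm\p}\Big\rfloor\log\Norm\p\leq f_\p\Big\lfloor\frac{\log x}{\log p}\Big\rfloor\log p .
\]
Since $\sum_{\p\mid p}f_\p\leq n_\K$ and $\theta\leq1$, this gives $\Psi(x)\leq|G|n_\K\psi_\Q(x)=n\psi_\Q(x)$. For
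$x\leq16$, Lemma~\ref{lem:small} then shows that
\[
\Psi(x)-x\leq(n-1)x\leq4(n-1)T\leq2(\LC+n)T\leq B(x).
\]

\step{2}{the case $x\geq16$}
Take $y=x=T^2$ in Theorem~\ref{th:param}. By~\eqref{eq:exp},
\[
M\leq(T^2-1)\frac T{T-1}=x+T,\qquad\mu\leq T+1+\frac{T+1}{2(T-1)}\leq T+2 .
\]
Lemma~\ref{lem:R} with $\lambda=2$ gives $B(x)-R\geq T(0.084\LC+1.02)\geq T$. Therefore
$\Psi(x)-x\leq T+R\leq B(x)$.

\subsection{Lower bound}
We prove~\eqref{eq:lower}.

\step{1}{small $x$}
If $T\leq2(\LC+n)$, then $x\leq B(x)$, and~\eqref{eq:lower} follows from $\Psi_0\geq0$. When $n\geq2$ this covers
$T\leq6$, by Lemma~\ref{lem:small}. When $n=1$ and $x\leq16$, the same lemma gives
\[
x-\Psi_0(x)=x-\psi_\Q(x)\leq\min(x,4)\leq2T\leq B(x).
\]
We may therefore assume that $T\geq4$, and that $T\geq6$ if $n\geq2$.

\step{2}{ramified primes}
Lemma~\ref{lem:ram} gives
\begin{equation}\label{eq:ram}
\Psi(x)-\Psi_0(x)\leq\frac{2\log T}{\log3}\LC\leq0.55\,T\LC .
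\end{equation}
Indeed, either $n=1$ and $\LC=0$, or $T\geq6$ and $\frac{2\log T}{T\log3}\leq\frac{\log6}{3\log3}=0.543\ldots$.

\step{3}{conclusion}
Take $y=xe^{-h}>1$ in Theorem~\ref{th:param}. From $\frac{1-e^{-h}}h\geq1-\frac h2+\frac{h^2}6-\frac{h^3}{24}$
and~\eqref{eq:exp} we get
\[
M=x\,\frac{1-e^{-h}}h-\frac{e^h-1}h\geq x-T+\frac23-\frac1{3T}-\frac43\geq x-T-\frac34\geq x-1.19\,T .
\]
Next, $\sqrt y=Te^{-1/T}\leq T^2/(T+1)\leq T-\frac45$, so that
\[
\mu=\frac{Te^{-1/T}+T+1+e^{1/T}}2\leq T+\frac12\Big({-\frac45}+1+\frac43\Big)<T+0.8 .
\]
Lemma~\ref{lem:R} with $\lambda=0.8$ gives $B(x)-R\geq T(0.55\LC+1.24)$. Combining this with $\Psi(x)\geq M-R$
and~\eqref{eq:ram}, we obtain
\[
x-\Psi_0(x)\leq1.19\,T+R+0.55\,T\LC\leq B(x).
\]
This proves~\eqref{eq:lower}, and with it Theorem~\ref{th:main}.\qed

\end{document}
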